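\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\dist}{\operatorname{d}}

\title{Length-Maximal Codes of Dimension at Least Five:\\A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code with $q^k$ words over an alphabet of size $q$ and with Singleton defect $s$ is length-maximal if its length is $(s+1)(q+1)+k-2$. Alderson proved that, for $k\ge5$, such a code is a binary even-weight code, one of two ternary Golay codes, or an MDS code with $36\mid q$. We give a short, self-contained proof. Its main step is to sum one nonnegative quadratic over a subcode of $q^3$ words. This replaces the distance distribution, the eigenvalue argument, and Rao's bound. The uniqueness of the Golay codes and the condition $36\mid q$ are also proved directly. The same counts recover Alderson's restrictions in dimensions three and four.
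\end{abstract}

\noindent\textbf{Keywords:} nonlinear codes; Singleton defect; Plotkin bound; orthogonal arrays; ternary Golay codes.

\smallskip
\noindent\textbf{MSC 2020:} 94B65; 94B25; 05B15.

\section{Introduction}

Let $\C$ be an $(n,q^k,d)_q$ code: it consists of $q^k$ words of length $n$ over an arbitrary alphabet of size $q\ge2$, and its minimum Hamming distance is $d$. The integer $k\ge2$ is its \emph{dimension}, and $s=n-k+1-d\ge0$ is its \emph{Singleton defect}. Codes with $s=0$ are called MDS. Following Alderson \cite{Alderson}, we say that $\C$ is \emph{length-maximal} if
\[
n=(s+1)(q+1)+k-2,
\]
which is the largest length permitted by shortening and the Plotkin bound.

Linear examples come from maximal arcs when $k=3$ and from ovoids when $k=4$. Alderson and Ball \cite{AldersonBall} showed that there are no additive examples with $k\ge5$ and $q>3$. Alderson then removed all algebraic hypotheses and obtained the following classification.

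\begin{theorem}[Alderson {\cite[Theorems~4.7 and~4.9]{Alderson}}]\label{thm:main}
A length-maximal code $\C$ of dimension $k\ge5$ satisfies one of the following.
\begin{enumerate}
\item $s=1$, $q=3$, and $\C$ is equivalent to the dual ternary Golay code $[11,5,6]_3$ or to the extended ternary Golay code $[12,6,6]_3$.
\item $s=0$, $q=2$, and $\C$ is equivalent to the even-weight code $[k+1,k,2]_2$.
\item $s=0$ and $36\mid q$.
\end{enumerate}
In particular, no such code exists when $q\ge4$ is a prime power.
\end{theorem}

The proof in \cite{Alderson} first shows, by induction on $k$, that $\C$ is an orthogonal array with few distances. It then solves for the distance distribution, treats dimension four with the help of an eigenvalue argument, and applies Rao's bound in dimension five. It finishes by quoting the theorem of Bruen and Silverman \cite{BruenSilverman} on MDS codes and the uniqueness theorems of Delsarte and Goethals \cite{DelsarteGoethals}.

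We give a shorter proof that uses none of these results. It has three steps.
\begin{enumerate}
\item \textbf{A gap in the distances.} One Plotkin count, without induction, shows that $\C$ is an orthogonal array and has no distance strictly between $d$ and $N=d+s+2$ (Lemma~\ref{lem:fibres}).

\item \textbf{One quadratic.} Fix a codeword $x$. Take the $q^3$ codewords $c$ having prescribed symbols in $k-3$ coordinates, where $j$ of these symbols differ from those of $x$. The sum of $(\dist(x,c)-d)(\dist(x,c)-N)$ over these words is nonnegative, and its value does not depend on $k$ (Lemma~\ref{lem:sums}). For positive defect, the cases $j=1$ and $j=2$, together with an average distance, force $q=3$ and $s=1$ (Proposition~\ref{prop:positive}).

\item \textbf{The remaining codes.} For $q=3$ the sum with $j=2$ vanishes, and this leads to a unique generator matrix (Proposition~\ref{prop:golay}). For MDS codes, two double counts give $36\mid q$ (Proposition~\ref{prop:mds}).
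\end{enumerate}
The only fact we quote is that the two Golay codes exist with the stated parameters \cite[Chapter~20]{MacWilliamsSloane}.

The simplification comes mainly from the choice of subcode in step~2. Summing a quadratic of constant sign over an orthogonal array is a standard device, used already by Bose and Bush \cite{BoseBush}. Narrowing the defect to $q-2$ or $q-1$ in dimension four follows the plan of \cite{Alderson,AldersonBall}, where the two factors in \eqref{eq:G1} also appear. Further sources are given where they are used.

Section~\ref{sec:structure} contains the two lemmas, and Section~\ref{sec:dimensions} proves Theorem~\ref{thm:main}. Section~\ref{sec:further}, which is not needed for the theorem, recovers the results of \cite{Alderson} on distributions and on dimensions three and four. Section~\ref{sec:open} records what remains open.

\section{Equality structure}\label{sec:structure}

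\subsection{Conventions and fibres}

Equivalence of codes is generated by permutations of the coordinates and permutations of the symbols in a single coordinate. We write $a(x,y)=n-\dist(x,y)$ for the number of coordinates in which $x$ and $y$ agree. A code has \emph{strength} $r$ if, in any $r$ coordinates, all $r$-tuples of symbols occur equally often.

From now on $\C$ is length-maximal. Put $m=s+1$ and $N=d+m+1$, so that
\[
d=mq,\qquad N=m(q+1)+1,\qquad n=N+k-3.
\]
For $1\le r\le k$, an \emph{$r$-fibre} is the set of codewords having prescribed symbols in $k-r$ prescribed coordinates. The other $N+r-3$ coordinates are \emph{free}.

The first lemma is \cite[Corollary~3.2 and Theorem~3.3]{Alderson}. We apply Plotkin's count \cite{Plotkin} directly to a $2$-fibre, much as \cite[Theorem~1]{AldersonBall} does for additive codes.

\begin{lemma}[Fibres and the gap]\label{lem:fibres}
Every $r$-fibre has $q^r$ words; that is, $\C$ has strength $k-1$. Distinct codewords are at distance $d$ or at distance at least $N$.
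\end{lemma}

\begin{proof}
Let $F$ be a $2$-fibre with $M>0$ words. It has $L=m(q+1)$ free coordinates, and distinct words of $F$ agree in at most $L-d=m$ of them. Let $f_{i,\alpha}$ be the number of words of $F$ with symbol $\alpha$ in the free coordinate $i$. Cauchy--Schwarz and a count of agreements between ordered pairs give
\[
\frac{LM^2}{q}\ \le\ \sum_{i,\alpha}f_{i,\alpha}^2\ \le\ LM+M(M-1)m.
\]
After division by $mM$, the outer inequality reads $(q+1)M/q\le q+M$, or $M\le q^2$.

The $q^{k-2}$ fibres with the same prescribed coordinates partition $\C$, so each has exactly $q^2$ words, and both inequalities are equalities. The first equality gives $f_{i,\alpha}=q$. Thus every $1$-fibre has $q$ words, and every $r$-fibre has $q^r$. The second shows that distinct words of a $2$-fibre are at distance $d$. Finally, two codewords at distance less than $N$ agree in at least $k-2$ coordinates, so they lie in a common $2$-fibre.
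\end{proof}

In particular, deleting the prescribed coordinates from an $r$-fibre with $r\ge2$ leaves a length-maximal code of dimension $r$ with the same $d$ and $s$. We call this \emph{shortening to dimension $r$}.

\subsection{Two sums over a fibre}

Define
\[
G(j)=N(m-2jq)+j(j+m+1)q^2.
\]

\begin{lemma}\label{lem:sums}
Let $k\ge3$.
\begin{enumerate}
\item We have $m\le q$. The distance $N$ occurs in $\C$ if and only if $m<q$.
\item Let $x\in\C$, and let $F$ be a $3$-fibre whose prescribed symbols differ from those of $x$ in exactly $j$ coordinates. Then
\begin{equation}\label{eq:sum}
\sum_{c\in F}\bigl(\dist(x,c)-d\bigr)\bigl(\dist(x,c)-N\bigr)=qG(j),
\end{equation}
and every term is nonnegative. Hence $G(j)\ge0$ for $0\le j\le k-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, $z=z(c)$ denotes the number of free coordinates in which $c$ agrees with $x$.

(1) Take $x\in\C$ and a $2$-fibre whose prescribed symbols differ from those of $x$ in exactly one coordinate. For $c$ in this fibre, $\dist(x,c)=N-z$ is either $d$ or $N$, by Lemma~\ref{lem:fibres}. The same lemma shows that $z$ has average $m(q+1)/q$, so the average distance is $d+1-m/q$. Therefore $m\le q$, with equality exactly when no word of the fibre is at distance $N$ from $x$. Any codeword at distance $N$ from $x$ agrees with $x$ in $k-3$ coordinates, and so lies in such a fibre.

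(2) There are $N$ free coordinates, so Lemma~\ref{lem:fibres} gives
\[
\sum_{c\in F}1=q^3,\qquad \sum_{c\in F}z=Nq^2,\qquad \sum_{c\in F}z(z-1)=N(N-1)q.
\]
Since $\dist(x,c)=j+N-z$, the term of \eqref{eq:sum} belonging to $c$ is
\[
(z-j-m-1)(z-j)=z(z-1)-(2j+m)z+j(j+m+1).
\]
Summing and using $N-1=mq+m$ gives $qG(j)$. The terms are nonnegative because no distance lies strictly between $d$ and $N$.
\end{proof}

\section{Dimension restrictions and exceptional codes}\label{sec:dimensions}

\subsection{Positive defect}

\begin{proposition}\label{prop:positive}
Let $m\ge2$. If $k\ge4$, then $m\in\{q-1,q\}$. If $k\ge5$, then $q=3$ and $m=2$.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{eq:G1}
G(1)=(m+1-q)\bigl((q+1)m-2q\bigr),
\end{equation}
and the second factor is positive. For $k\ge4$, Lemma~\ref{lem:sums} therefore gives $q-1\le m\le q$. For $k\ge5$ it also gives $G(2)\ge0$, whereas
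\[
G(2)=\begin{cases}
q^2(3-q)&\text{if }m=q-1,\\
-q(q^2-3q+3)<0&\text{if }m=q.
\end{cases}
\]
Thus $2\le m=q-1\le2$.
\end{proof}

\subsection{The ternary exceptions}

The uniqueness of the Golay codes is due to Pless \cite{Pless} for linear codes and to Delsarte and Goethals \cite{DelsarteGoethals} in general. In the proof below, the sphere-packing and self-orthogonality steps are as in \cite[Proposition~5.8 and Theorem~4.9]{Alderson}. The last step is the classical normalisation of a conference matrix; compare \cite{DGS}.

\begin{proposition}\label{prop:golay}
If $q=3$, $m=2$, and $k\ge5$, then $\C$ is equivalent to the dual or the extended ternary Golay code.
\end{proposition}

\begin{proof}
Here $n=k+6$, $d=6$, and $N=9$. After one coordinate is deleted, the balls of radius two about the codewords are disjoint. Hence $1+2(k+5)^2\le3^5$, and $k\in\{5,6\}$.

\emph{Linearity.} Two distinct codewords $x,y$ with $a(x,y)\ge k-5$ determine a term of \eqref{eq:sum} with $j=2$: prescribe the symbols of $y$ in $k-5$ coordinates where they agree and two where they differ. As $G(2)=0$, their distance is $6$ or $9$. Any other pair has $k=6$ and distance $12$. Identify the alphabet with $\F_3$ so that $\mathbf 0\in\C$. Then $(x-y)\cdot(x-y)\equiv\dist(x,y)\equiv0\pmod 3$ for all $x,y\in\C$, which gives first $x\cdot x=0$ and then $x\cdot y=0$. The span of $\C$ is thus self-orthogonal, of dimension at most $\lfloor n/2\rfloor=k$. So $\C$ equals its span.

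\emph{A generator matrix.} Permute the coordinates to obtain a generator matrix $(I_k\mid B)$, and regard $B$ as a $k\times6$ matrix with entries $0,\pm1$. Each generator has weight at most $7$, hence exactly $6$, so each row of $B$ has one zero. These zeros lie in different columns, since otherwise the sum and the difference of two generators would have total weight $2+2+5<12$. The real inner product of two rows of $B$ is therefore a sum of four terms $\pm1$. Being divisible by $3$, it is zero. Thus $BB^{\mathsf T}=5I$.

If $k=6$, put $W=B$. If $k=5$, append a real sixth row to $B$ to obtain a matrix $W$ with $WW^{\mathsf T}=5I$. Then $W^{\mathsf T}W=5I$, so the new row has $\pm1$ in the five columns where $B$ has a zero, and $0$ in the other. In either case, permuting columns and changing signs of columns and of the first five rows gives
\[
W=\begin{pmatrix}S&\mathbf 1\\ \mathbf 1^{\mathsf T}&0\end{pmatrix},
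\]
where $S$ is $5\times5$, with zero diagonal and all other entries $\pm1$.

\emph{Uniqueness.} By orthogonality to the last row of $W$, each row of $S$ has two entries $1$ and two entries $-1$. So the nonzero entries in any row of $W$ have product $1$. For distinct $i,l\le5$, the four numbers $W_{ip}W_{lp}$ with $p\ne i,l$ have sum zero, so they too have product $1$. Multiplying together all nonzero entries of rows $i$ and $l$ now gives $S_{il}S_{li}=1$. Hence $S$ is symmetric, and its entries $1$ define a $2$-regular graph on five vertices, which must be a pentagon. After a simultaneous permutation of rows and columns, $S$ is the circulant with first row $(0,1,-1,-1,1)$.

Each row permutation or sign change used above is undone on $I_k$ by the same operation on the first $k$ coordinates. So $\C$ is unique up to equivalence for each $k\in\{5,6\}$, and the Golay codes have its parameters.
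\end{proof}

\subsection{MDS codes}

The condition $36\mid q$ is the theorem of Bruen and Silverman \cite{BruenSilverman}; see also Kounias and Petros \cite{KouniasPetros}. We include a proof so that nothing is left to a citation, and claim no priority for it.

\begin{lemma}\label{lem:square}
Let $q>2$, and let $\mathcal D$ be a $q$-ary code of strength three in which distinct words agree in $0$ or $t$ coordinates, where the value $t\ge1$ occurs. Then $t^2$ divides $|\mathcal D|/q^2$.
\end{lemma}

\begin{proof}
Let $\ell$ be the length, and take distinct $x,y\in\mathcal D$ with $a(x,y)=t$. Fix a coordinate $i$ and a symbol $\alpha\notin\{x_i,y_i\}$. Suppose $x$ and $y$ agree in $e$ coordinates other than $i$. Count triples $(p,p',c)$ with $c\in\mathcal D$, $c_i=\alpha$, $c_p=x_p$, and $c_{p'}=y_{p'}$, separating the cases $p\ne p'$ and $p=p'$. This gives
\[
\sum_{c:\,c_i=\alpha}a(x,c)\,a(y,c)=(\ell-1)(\ell-2)\frac{|\mathcal D|}{q^3}+e\,\frac{|\mathcal D|}{q^2}.
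\]
Every term on the left is $0$ or $t^2$. We may choose $i$ so that $e=t$, or so that $e=t-1$. Subtracting the two equations proves the lemma.
\end{proof}

\begin{proposition}\label{prop:mds}
Let $m=1$. If $q=2$, then $\C$ is equivalent to the even-weight code. If $q>2$ and $k\ge4$, then $36\mid q$.
\end{proposition}

\begin{proof}
If $q=2$, then $\C$ contains half the vertices of the $(k+1)$-cube, no two of them adjacent. The edges in any one direction form a perfect matching, so every edge has exactly one end in $\C$. Hence $\C$ consists of all words of even weight or all words of odd weight.

Let $q>2$ and $k\ge4$. An MDS code of dimension $r$ has strength $r$, because its $q^r$ words are distinguished by any $r$ coordinates. In a shortening to dimension three, distinct words agree in $0$ or $2$ coordinates by Lemma~\ref{lem:fibres}. Lemma~\ref{lem:square} then gives $4\mid q$.

Now shorten to dimension four, so that $n=q+3$. Distinct words $x,y$ agree in $e\in\{3,1,0\}$ coordinates, corresponding to the distances $d$, $N$, and $n$. All three values occur: the second by Lemma~\ref{lem:sums}(1), and the third by \eqref{eq:sum}, since $G(1)=(q-1)(q-2)>0$. Count triples $(P,Q,c)$, where $P$ and $Q$ are $2$-sets of coordinates and $c$ agrees with $x$ on $P$ and with $y$ on $Q$. Sorting by $|P\cap Q|$ and using strength four gives
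\[
\sum_{c\in\C}\binom{a(x,c)}2\binom{a(y,c)}2=\binom n2\binom{n-2}2+eq(q+1)(q+2)+\binom e2q^2.
\]
The terms $c=x$ and $c=y$ contribute $\binom e2(q+2)(q+3)$ in total, and every other term is $0$ or $9$. Therefore
\[
\binom n2\binom{n-2}2+eq(q+1)(q+2)-\binom e2(5q+6)\equiv0\pmod9\qquad(e=0,1,3).
\]
The cases $e=0$ and $e=1$ give $9\mid q(q+1)(q+2)$. The case $e=3$ then gives $9\mid3(5q+6)$, so $3\mid q$. Together these imply $9\mid q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $s\ge1$, apply Propositions~\ref{prop:positive} and~\ref{prop:golay}. For $s=0$, apply Proposition~\ref{prop:mds}. No prime power is divisible by $36$.
\end{proof}

\section{Further consequences}\label{sec:further}

\subsection{Distributions and designs}

The distribution and design statements \cite[Theorem~3.4 and Corollary~3.5]{Alderson} follow from Lemma~\ref{lem:fibres} by the argument given there. For $x\in\C$, the lemma gives
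\[
\sum_{c\ne x}\binom{a(x,c)}j=\binom nj(q^{k-j}-1)\qquad(0\le j\le k-2),
\]
with $a(x,c)\in\{0,\dots,k-3\}\cup\{s+k-1\}$. This system is triangular, so it determines the distance distribution about $x$ from $q$, $k$, and $s$. Also, each $1$-fibre through $x$ contains $q-1$ other words, all at distance $d$ from $x$. Hence the agreement sets of $x$ with its nearest neighbours form a $(k-1)$-$(n,s+k-1,q-1)$ design, with repeated blocks allowed.

\subsection{Dimensions three and four}

The next two results are \cite[Lemma~3.7, Corollary~4.4, and Proposition~4.10]{Alderson}. Counting again takes the place of the eigenvalue argument.

\begin{corollary}
If $k\ge3$, then either $s=q-1$ or $(s+2)\mid q$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:sums}(1) we may assume $m<q$. Shorten to dimension three and put $t=m+1$, so that $n=N\equiv-q\pmod t$. Distinct words agree in $0$ or $t$ coordinates, and both values occur. Over the fibre used to prove Lemma~\ref{lem:sums}(1), the numbers $z\in\{0,t\}$ have sum $mq(q+1)$. Thus $t\mid q^2+q$.

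For distinct $x,y$ with $a(x,y)=e$, strength two gives
\[
\sum_{c\ne x,y}a(x,c)\,a(y,c)=n(n-1)q+e(q^2-2n).
\]
The left side is divisible by $t^2$. Comparing $e=0$ with $e=t$ gives $t\mid q^2-2n$, that is, $t\mid q^2+2q$. Hence $t\mid q$.
\end{proof}

\begin{corollary}
If $k=4$, then one of the following holds: $s=0$ and $36\mid q$; or $s=q-2$ and the distance $n$ does not occur; or $\C$ is equivalent to the extended Hamming code $[8,4,4]_2$.
\end{corollary}

\begin{proof}
By Propositions~\ref{prop:positive} and~\ref{prop:mds} we may assume $m\in\{q-1,q\}$. If $m=q-1$, then $G(1)=0$. Every pair of distinct codewords gives a term of \eqref{eq:sum} with $j=1$, so its distance is $d$ or $N=n-1$.

If $m=q$, then Lemmas~\ref{lem:fibres} and~\ref{lem:sums}(1) show that distinct words agree in $0$ or $q+2$ coordinates. For $q>2$, Lemma~\ref{lem:square} would give $(q+2)^2\mid q^2$. So $q=2$, $n=8$, and all distances are multiples of $4$. Taking $\mathbf0\in\C$, any two supports meet in an even number of coordinates. The span of $\C$ is then self-orthogonal, so it equals $\C$. In a generator matrix $(I_4\mid B)$, the rows of $B$ are distinct and have weight three, which determines $B$ up to the order of its columns.
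\end{proof}

\section{Open problems}\label{sec:open}

The argument leaves case~(3) of Theorem~\ref{thm:main} where \cite{Alderson} left it. We do not know whether a length-maximal MDS code with $k\ge4$ exists for any multiple $q$ of $36$. The questions raised in \cite{Alderson} about existence and nonlinear examples in dimensions three and four are also not answered here.

\end{document}
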